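\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Eigenvalue maximization for canals]{Eigenvalue maximization for canals with prescribed free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prescribe the width of a canal and the area of its cross section.
Among canals lying beneath their free surface, exactly one maximizes the fundamental sloshing frequency.
It is convex and has an analytic bottom.
Rows of such canals give the sharp upper bound for every higher frequency.
This solves Troesch's isoperimetric sloshing problem for canals without the shallow water approximation.
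\end{abstract}

\maketitle

\section{Introduction}

Consider the half-strip and the segment
\[
	S = (-1,1) \times (-\infty,0), \qquad F = (-1,1) \times \{0\}
\]
A \emph{canal} is a bounded connected Lipschitz domain $W \subset S$ with $F \subset \del W$.
It need not be symmetric or simply connected.
The small oscillations of an ideal fluid with cross section $W$ and free surface $F$ are described by the sloshing problem
\[
\begin{cases}
	\Delta u = 0 & \text{in } W \\
	\del_n u = \nu u & \text{on } F \\
	\del_n u = 0 & \text{on } \del W \setminus F
\end{cases}
\]
Its eigenvalues $0 = \nu_0(W) < \nu_1(W) \le \nu_2(W) \le \ldots$ are proportional to the squares of the frequencies.
They are given by
\[
	\nu_k(W) = \min_V \max_{v \in V \setminus \{0\}} \frac{\int_W |\grad v|^2}{\int_F v^2}
\]
where $V$ ranges over the subspaces of $H^1(W)$ of dimension $k+1$.
For $A>0$, let $\cW_A$ be the set of canals of area $A$.

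\begin{Theorem}
For every $A>0$, there is exactly one canal $W_A$ which maximizes $\nu_1$ over $\cW_A$.
It has the form
\[
	W_A = \Big\{ (x,y) \in S : y > -h(x) \Big\}
\]
where $h$ is positive, even and analytic on $(-1,1)$, with $h''<0$.
Write $\mu(A) = \nu_1(W_A)$.
Then, for every $k \ge 1$,
\[
	\sup \Big\{ \nu_k(W) : W \in \cW_A \Big\} = k \, \mu(kA)
\]
A canal which attains this supremum agrees, up to a null set, with $k$ copies of $k^{-1} W_{kA}$ placed side by side.
\end{Theorem}

The requirement $W \subset S$ is known as John's condition.
It holds whenever the canal is described by a depth function.
The optimal bottom may be joined to the ends of $F$ by two vertical walls.
For $A \le 9/20$ we show that there are no such walls, and that $W_A$ still maximizes $\nu_1$ when John's condition is dropped.
We do not treat overhanging canals of larger area, or three-dimensional containers.

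The problem goes back to Troesch \cite{T}, who solved it in 1965 in the shallow water approximation.
There the sloshing problem is replaced by a Sturm-Liouville problem.
The optimal canal is then a parabola, with eigenvalue $3A/2$.
Troesch also studied the higher modes, for which the extremal depth vanishes at interior points.
Tan, Hohenegger, and Osting extended his results on the fundamental mode to include surface tension and waves traveling along the canal \cite{THO}.
Their containers are shallow as well.
We know of no solution in the literature for canals of finite depth.
The parabola is recovered from our canal only in the sense of a limit: we will see that $\mu(A) = \frac32 A + O(A^3)$ as $A \to 0$.

Fox and Kuttler surveyed the classical results on sloshing frequencies \cite{FK}.
Kozlov, Kuznetsov, and Motygin studied the fundamental mode of a canal through its stream function \cite{KKM}.
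Kulczycki and Kuznetsov located its highest points \cite{KK}.
Levitin, Parnovski, Polterovich, and Sher found sharp asymptotics for large $k$ \cite{LPPS}.
For the Steklov problem on simply connected plane domains of given perimeter, Weinstock proved that the disc maximizes the first non-zero eigenvalue \cite{Wk}.
Hersch, Payne, and Schiffer bounded the higher eigenvalues \cite{HPS}.
Girouard and Polterovich showed that their bound is approached by domains which degenerate into $k$ equal discs \cite{GP}.
The second half of the theorem is an analogue of these results.

The rest of the introduction divides the theorem into three lemmas.
Let $H$ be the space of functions on $S$ which belong to $H^1$ of every bounded open subset of $S$.

\begin{Lemma}
\label{exist}
For every $A>0$, there is a canal $W_A$ in $\cW_A$, of the form described in the theorem, and a function $U_A$ in $H$ with the following properties.
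The function $U_A$ is odd in $x$, and its restriction to $W_A$ is an eigenfunction for $\nu_1(W_A)$.
Moreover,
\[
	|\grad U_A| > 1 \text{ in } W_A, \qquad |\grad U_A| < 1 \text{ in } S \setminus \overline{W_A}
\]
\end{Lemma}

Most of the paper is spent on this lemma.
We first prescribe the values $g$ of the stream function on $F$, and obtain a canal from the minimum problem of Alt and Caffarelli \cite{AC}.
The fluid then has unit speed along the bottom.
The main point is that, if $g$ is concave, the speed exceeds one everywhere inside.
This forces the canal to be convex, and allows us to extend the velocity potential with gradient less than one.
Henrot and Shahgholian proved convexity for related free boundary problems with constant data \cite{HS}.
Our argument is different.
It is an integrated form of the argument principle in the hodograph plane.
We then choose $g$ by maximizing a quotient over concave functions, and the maximizer turns out to satisfy the condition on the free surface.

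From now on, $W_A$ denotes a canal given by Lemma \ref{exist}, and $\mu(A) = \nu_1(W_A)$.

\begin{Lemma}
\label{unique}
If $W$ is in $\cW_A$ and $W \ne W_A$, then $\nu_1(W) < \mu(A)$.
The function $\mu$ is a concave increasing bijection from $(0,\infty)$ onto $(0,\pi/2)$, and
\[
	\max \bigg\{ \frac{6A}{4+9A^2}, \ \frac{\pi}{2} \tanh \frac{\pi A}{4} \bigg\} \le \mu(A) \le \frac{3A}{2}
\]
\end{Lemma}

This gives the first half of the theorem.
The proof uses $U_A$ as a test function on every competing canal, and moves area as in Weinberger's proof of the inequality for free membranes \cite{Wb}.

\begin{Lemma}
\label{higher}
Let $k \ge 1$.
Every $W$ in $\cW_A$ satisfies $\nu_k(W) \le k \mu(kA)$, and this bound cannot be lowered.
If equality holds, then $W$ agrees up to a null set with $k$ copies of $k^{-1} W_{kA}$ placed side by side.
\end{Lemma}

This gives the second half.
We cut $S$ into $k+1$ vertical strips and build a test function on each strip from Lemma \ref{exist}.
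A topological argument places the cuts so that the $k+1$ resulting bounds agree.

\section{Convexity}

In this section we solve a free boundary problem with given data on $F$.
We identify $F$ with $(-1,1)$, and write $\| \cdot \|$ for the norm of $L^2(-1,1)$.
For $g$ in $H_0^1(-1,1)$, let $X_g$ be the set of functions in $H^1(S)$ with trace $g$ on $F$ and trace zero on the two vertical sides of $S$.
Define
\[
	J(\psi) = \int_S |\grad \psi|^2 + \big| \{ \psi \ne 0 \} \big|, \qquad E(g) = \inf \Big\{ J(\psi) : \psi \in X_g \Big\}
\]
The function $g(x)(1+y)_+$ shows that $E(g)$ is finite.
The infimum is attained, by the direct method and the Poincar\'e inequality in the strip.

We use the following results of Alt and Caffarelli \cite{AC}, which rely on the dimension being two.
A non-negative minimizer $\psi$ is locally Lipschitz in $S$ and harmonic in $W = \{ \psi > 0 \}$.
The free boundary $B = S \cap \del W$ is locally an analytic curve with $W$ on one side.
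The restriction of $\psi$ to $W$ is smooth up to $B$, and $|\grad \psi| = 1$ on $B$.

Let $\cK$ be the set of even concave functions in $H_0^1(-1,1)$ which are not identically zero.
These functions are positive on $(-1,1)$.
Fix $g$ in $\cK$ for the rest of this section.
We begin by choosing a monotone minimizer.

\begin{Lemma}
\label{mono}
There is a minimizer $\psi$ of $J$ in $X_g$ with $0 \le \psi(x,y) \le g(x)$, which is even in $x$, non-increasing in $|x|$, and non-decreasing in $y$.
Its positivity set is
\[
	W = \Big\{ (x,y) \in S : y > -h(x) \Big\}
\]
where $h:(-1,1) \to (0,\infty]$ is even and non-increasing in $|x|$.
Let $\ell = \lim_{x \to 1} h(x)$.
Then $\psi$ is smooth up to the walls $\{ \pm 1 \} \times (-\ell,0)$, and $|\grad \psi| \ge 1$ there.
\end{Lemma}

\begin{proof}
Start with any minimizer and replace it by its positive part.
Set $\eta = (\psi - g)_+$.
For almost every $y$, the concavity of $g$ gives
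\[
	\int_{-1}^1 \psi_x^2 - (\psi-\eta)_x^2 \,dx = \int_{-1}^1 \eta_x^2 + 2 g' \eta_x \,dx \ge 0
\]
Also $|(\psi-\eta)_y| \le |\psi_y|$.
So we may assume that $\psi \le g$.

Now take the monotone rearrangement of $\psi$ in $y$, followed by the Steiner symmetrization in $x$.
Neither operation increases $J$; see \cite{Ka}.
The first preserves the trace on $F$, because $g(x)$ is the maximum of $\psi(x,\cdot)$.
The second preserves it because $g$ is even and non-increasing in $|x|$.
The second also preserves order, so it keeps the monotonicity in $y$ and the bound $\psi \le g$.

The form of $W$ follows.
Since $\psi(\cdot,y)$ tends to $g$ in $L^2$ as $y \to 0$, the function $h$ is positive.
Since $W$ has finite area, $h(x)$ is finite for $x \ne 0$.

Near a point of a wall, $\psi$ is positive and harmonic in $S$, so it is smooth up to the wall by reflection.
Let $\zeta \ge 0$ be smooth and supported near a point of the right wall.
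Extend $\psi$ by zero to $x>1$ and transport it by the flow of $-\zeta \del_x$.
For positive times this gives functions in $X_g$.
The derivative of $J$ at time zero is the integral of $(|\grad \psi|^2-1)\zeta$ over the wall.
It must be non-negative, so $|\grad \psi| \ge 1$ there.
The left wall is symmetric.
\end{proof}

The concavity of $g$ is used again in the next lemma, which is the central step.

\begin{Lemma}
\label{speed}
The function $\psi$ of Lemma \ref{mono} satisfies $|\grad \psi| > 1$ in $W$.
\end{Lemma}

\begin{proof}
Set $p = \psi_y$ and $q = -\psi_x$.
Then $p \ge 0$, and $p - iq$ is holomorphic in the connected set $W$.
The function $q$ is not constant, because $g$ is not affine.
The Cauchy-Riemann equations give
\begin{equation}
\label{jacobian}
	dp \wedge dq = - |\grad q|^2 \, dx \wedge dy
\end{equation}
Let $P(q) = \sqrt{(1-q^2)_+}$.
Fix $\delta>0$ and define
\[
	\phi = \big( P(q) - p - \delta \big)_+
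\]
Then $0 \le \phi \le 1$.
The function $\phi$ is locally Lipschitz in $W$, since $P(q) \ge \delta$ on its support.

On $B$ we have $p^2+q^2=1$, and on the walls we have $p=0$ and $|q| \ge 1$.
In both cases $p = P(q)$.
Let $Z$ consist of the points $(\pm 1, 0)$ and $(\pm 1, -\ell)$.
Every point of $\del W$ outside $F \cup Z$ lies on $B$ or on a wall.
Hence $\phi$ vanishes near every such point.

Next we check that, for each compact $K \subset (-1,1)$, there is a constant $C$ such that
\begin{equation}
\label{top}
	q_x(x,-\epsilon) \ge -C \epsilon
\end{equation}
for $x$ in $K$ and small $\epsilon>0$.
Multiply $g$ by a smooth cutoff function supported in $(-1,1)$ and equal to one near $K$.
Let $\psi_0$ be the Poisson extension of the product to the lower half-plane.
The second derivative of the product is a finite measure which is non-positive near $K$.
Therefore $(\psi_0)_{xx}(x,-\epsilon) \le C\epsilon$ on $K$.
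Near $K$, the harmonic function $\psi - \psi_0$ vanishes on $F$.
By odd reflection, $(\psi-\psi_0)_{xx}(x,-\epsilon) = O(\epsilon)$ on $K$.
This proves \eqref{top}.

Let $\chi$ be a Lipschitz function with compact support in $\R^2 \setminus Z$.
Let $W_\epsilon = W \cap \{ y < -\epsilon \}$, and define
\[
	I = \int_{W_\epsilon} \chi^2 \phi \, |\grad q|^2
\]
The support of $\chi \phi$ meets $\del W_\epsilon$ only on the line $y=-\epsilon$, and $I$ is finite.
We apply Stokes' theorem to the form $\chi^2 \phi^2 \, dq$.
Where $\phi>0$, we have $d\phi \wedge dq = - dp \wedge dq$.
So by \eqref{jacobian},
\[
	2I = - \int_{\{ y = -\epsilon \}} \chi^2 \phi^2 q_x \,dx - 2 \int_{W_\epsilon} \chi \phi^2 \, d\chi \wedge dq
\]
By \eqref{top}, the first term is at most $C \epsilon$, where $C$ depends on $\chi$.
Since $\phi^4 \le \phi$, the second is at most $I + \int_S |\grad \chi|^2$.
Letting $\epsilon$ tend to zero gives
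\[
	\int_W \chi^2 \phi \, |\grad q|^2 \le \int_S |\grad \chi|^2
\]
Using logarithmic cutoffs at the points of $Z$ and a linear cutoff at great depth, we can let $\chi$ tend to one in $S$ while the right side tends to zero.
Thus $\phi |\grad q|^2$ vanishes in $W$.
The zeros of $\grad q$ are isolated, so $\phi$ vanishes.

As $\delta$ is arbitrary, $p \ge P(q)$ in $W$.
Hence $|p - iq| \ge 1$.
The open mapping theorem makes this inequality strict.
\end{proof}

We can now describe the shape of $W$ and extend the velocity potential beyond it.

\begin{Lemma}
\label{extend}
The function $h$ is bounded and analytic on $(-1,1)$, with $h''<0$.
In particular, $W$ is a convex canal.
There is a function $U$ in $H$, odd in $x$, such that
\[
	\grad U = (\psi_y, -\psi_x) \text{ in } W, \qquad |\grad U| < 1 \text{ in } S \setminus \overline W
\]
The trace of $U$ on $F$ is non-decreasing.
\end{Lemma}

\begin{proof}
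By Lemma \ref{speed}, $\log |\grad \psi|$ is a positive harmonic function in $W$ which vanishes on $B$.
By Hopf's lemma, its derivative along the inward normal $n$ is positive on $B$.
Let $\kappa$ be the curvature of $B$, counted as positive when $B$ bends toward $W$.
Since $\psi$ is harmonic and vanishes on $B$, we have $\psi_{nn} = \kappa \psi_n$ there.
Thus $\kappa>0$.

The normal $n = \grad \psi$ therefore turns strictly monotonically along $B$.
Its vertical component is never negative, so it is never zero.
It follows that $h$ is analytic, with $h''<0$, near every point where it is finite.
In particular $h$ is concave on $(0,1)$, and hence bounded there.
Since $W$ is open, $h(0)$ is finite as well.

In $W$, let $U$ be the harmonic function with $\grad U = (\psi_y,-\psi_x)$ which vanishes on the axis $x=0$.
It belongs to $H^1(W)$.
It is odd in $x$, and it is non-decreasing in $x$ because $\psi_y \ge 0$.
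The same is true of its trace on $F$.
Along $B$, the vector $\grad U$ is the unit tangent, so $U$ is an arclength parameter.

For $z$ in $S \setminus \overline W$, let $\Pi(z)$ be the nearest point of $\overline W$.
At a boundary point with $x=\pm 1$, no outward normal points into $S$.
The same holds on $F$.
So $\Pi(z)$ lies on $B$.
Define $U(z) = U(\Pi(z))$.
This extension is odd in $x$ and continuous across $B$, and
\[
	|\grad U(z)| = \frac{1}{1 + \kappa(\Pi(z)) \, |z - \Pi(z)|} < 1 \qedhere
\]
\end{proof}

\section{Existence}

In this section we select the data $g$ and obtain Lemma \ref{exist}.
Let $\psi$ be a function in $X_g$ with bounded support, and let $V$ be in $H$.
Then
\begin{equation}
\label{stokes}
	\int_S \psi_y V_x - \psi_x V_y = - \int_F g' V
\end{equation}
For smooth $V$ this is the divergence theorem, and the general case follows by density.

The first lemma is a duality inequality.
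It is the one behind the relaxation of $J$ found by Kohn and Strang \cite{KS}.

\begin{Lemma}
\label{dual}
If $g$ is in $\cK$ and $V$ is in $H$, then
\[
	E(g) \ge -2 \int_F g' V - \int_S \big( |\grad V|^2 - 1 \big)_+
\]
Equality holds when $V$ is the function $U$ associated to $g$ by Lemma \ref{extend}.
\end{Lemma}

\begin{proof}
Let $\psi$ and $W$ be as in Lemma \ref{mono}.
The support of $\psi$ is bounded, by Lemma \ref{extend}.
At every point of $W$,
\[
	|\grad \psi|^2 + 1 \ge 2 ( \psi_y V_x - \psi_x V_y ) - \big( |\grad V|^2 - 1 \big)_+
\]
Integrate over $W$ and use \eqref{stokes}.
When $V=U$, the pointwise inequality is an equality by Lemma \ref{speed}, and $(|\grad U|^2-1)_+$ vanishes outside $\overline W$.
\end{proof}

Fix $A>0$ and define
\[
	\Lambda = \sup \bigg\{ \frac{E(g) - A}{\| g' \|^2} : g \in \cK \bigg\}
\]

\begin{Lemma}
\label{attain}
The supremum is attained, and
\[
	\frac{2}{\pi} < \Lambda \le \min \bigg\{ \frac{2}{\pi} \coth \frac{\pi A}{4}, \ \frac{2}{3A} + \frac{3A}{2} \bigg\}
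\]
\end{Lemma}

\begin{proof}
Let $D>0$.
Take the harmonic function on $(-1,1) \times (-D,0)$ which equals $g$ on $F$ and zero on the other three sides, and extend it by zero.
A Fourier series in $x$, whose frequencies are $j\pi/2$ for $j \ge 1$, shows that
\begin{equation}
\label{rectangle}
	E(g) \le \frac{2}{\pi} \coth \Big( \frac{\pi D}{2} \Big) \| g' \|^2 + 2D
\end{equation}
The choice $D = A/2$ gives the first upper bound.

For the second, let $b(x) = \frac34 A (1-x^2)$ and use the competitor $g(x) (1 + y/b(x))_+$.
Its support has area $A$, and its Dirichlet integral is at most
\[
	\int_{-1}^1 \frac{g^2}{b} + \frac23 \Big( b \, |g'|^2 + \frac{|b'|^2 g^2}{b} \Big) \,dx
\]
The positive function $1-x^2$ solves $-f'' = 2f/(1-x^2)$, so $\int g^2/(1-x^2) \le \frac12 \| g' \|^2$.
Together with $b \le 3A/4$ and $|b'| \le 3A/2$, this gives the second upper bound.

For the lower bound, apply Lemma \ref{dual} with
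\[
	g = t \cos \frac{\pi x}{2}, \qquad V = t \, e^{\pi y/2} \sin \frac{\pi x}{2}
\]
Here $-\int_F g'V$, $\int_S |\grad V|^2$ and $\frac{2}{\pi} \| g' \|^2$ are all equal to $\pi t^2/2$.
Hence
\[
	E(g) \ge \frac{2}{\pi} \| g' \|^2 + \int_S \min \big\{ |\grad V|^2, 1 \big\}
\]
For large $t$ the last integral exceeds $A$.
So $\Lambda > 2/\pi$.

Let $\{ g_j \}$ be a maximizing sequence.
By \eqref{rectangle} with $D$ large, it is bounded in $H_0^1$.
After passing to a subsequence, it converges uniformly and weakly in $H_0^1$ to an even concave function $g$.
Let $\psi$ minimize $J$ in $X_g$, and let $\epsilon_j = \| g_j - g \| + 1/j$.
The function
\[
	\psi(x,y) + \big( g_j(x) - g(x) \big) (1 + y/\epsilon_j)_+
\]
is in $X_{g_j}$.
The Dirichlet integral of the added term tends to zero, and so does the area of its support.
Therefore $\limsup E(g_j) \le E(g)$, and
\[
	E(g) - A \ge \Lambda \| g' \|^2
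\]
Since $E(0)=0$, the function $g$ is not zero.
So it is in $\cK$ and attains the supremum.
\end{proof}

For the rest of this section, $g$ is a maximizer and $\nu = 1/\Lambda$.
Let $\psi$, $W$ and $U$ be given by Lemmas \ref{mono} and \ref{extend}.

\begin{Lemma}
\label{eigen}
We have $g' = -\nu U$ on $F$.
The function $U$ is a sloshing eigenfunction of $W$ with eigenvalue $\nu$, and $W$ has area $A$.
\end{Lemma}

\begin{proof}
On $F$, the function $U$ is odd, non-decreasing and square integrable.
It is not zero, since $E(g)>0$ and equality holds in Lemma \ref{dual}.
So there is an $f$ in $\cK$ with $f' = -\nu U$.
Apply Lemma \ref{dual} to $f$ and to $g$, in both cases with $V=U$.
This yields
\[
	E(f) \ge E(g) + \frac{2}{\nu} \int_{-1}^1 (f'-g') f' \,dx
\]
By the definition of $\Lambda$ and the choice of $g$,
\[
	\| f' \|^2 \ge \nu \big( E(f) - A \big) \ge \| g' \|^2 + 2 \int_{-1}^1 (f'-g') f' \,dx = \| f' \|^2 + \| f'-g' \|^2
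\]
Hence $f=g$.

Every $V$ in $H^1(W)$ extends to a function in $H$.
So \eqref{stokes} gives
\[
	\int_W \grad U \cdot \grad V = - \int_F g' V = \nu \int_F U V
\]
This is the weak form of the sloshing problem.
Taking $V=U$, we find
\[
	\int_W |\grad \psi|^2 = \nu \int_F U^2 = \Lambda \| g' \|^2 = E(g) - A = \int_W |\grad \psi|^2 + |W| - A
\]
Thus $|W| = A$.
\end{proof}

It remains to see that $\nu$ is the lowest positive eigenvalue.
We use a positivity property of the equation for the stream function, in the spirit of \cite{KKM}.

\begin{Lemma}
\label{first}
We have $\nu = \nu_1(W)$.
\end{Lemma}

\begin{proof}
Give $H_0^1(-1,1)$ the inner product $\langle f, \eta \rangle = \int f' \eta'$.
For $f$ in this space, let $\psi_f$ be the harmonic function in $H^1(W)$ which equals $f$ on $F$ and zero on the rest of $\del W$.
Extend it by zero to $S$.
Let $\psi_f^S$ be the harmonic function in $X_f$.
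Define symmetric operators $T$ and $T_S$ by
\[
	\langle Tf, \eta \rangle = \int_S \grad \psi_f \cdot \grad \psi_\eta, \qquad \langle T_S f, \eta \rangle = \int_S \grad \psi^S_f \cdot \grad \psi^S_\eta
\]

We claim that $f \ge 0$ implies $Tf \ge 0$.
A Fourier series shows that
\[
	T_S f(x) = \int_{-\infty}^0 \psi_f^S(x,y) \,dy \ge 0
\]
Let $\eta \ge 0$.
The function $\psi_f$ is subharmonic in $S$, and $\psi_\eta^S - \psi_\eta$ is a non-negative element of $H_0^1(S)$.
Therefore
\[
	\langle Tf, \eta \rangle \ge \int_S \grad \psi_f \cdot \grad \psi_\eta^S = \langle T_S f, \eta \rangle
\]
So $Tf - T_S f$ is concave.
It vanishes at $\pm 1$, so it is non-negative, and the claim follows.

Let $v$ be any sloshing eigenfunction of $W$, with eigenvalue $\lambda>0$.
Since $W$ is convex, $v$ has a harmonic conjugate.
By the boundary conditions, the conjugate is constant on the arc $\del W \setminus F$, and we take this constant to be zero.
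Thus $\grad v = ((\psi_f)_y, -(\psi_f)_x)$, where $f' = -\lambda v$ on $F$.
By \eqref{stokes},
\[
	\langle Tf, \eta \rangle = - \int_F \eta' v = \lambda^{-1} \langle f, \eta \rangle
\]
That is, $Tf = f/\lambda$.
In particular, $Tg = g/\nu$.

By the claim, $|f|/\lambda \le T|f|$.
On $F$, the eigenfunction $U$ is analytic, non-decreasing and not constant.
So $-g'' = \nu U_x$ is positive almost everywhere.
Pairing with $g$ therefore preserves inequalities, and $\langle |f|, g \rangle > 0$.
We obtain
\[
	\lambda^{-1} \langle |f|, g \rangle \le \langle T|f|, g \rangle = \nu^{-1} \langle |f|, g \rangle
\]
Hence $\lambda \ge \nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Set $W_A = W$ and $U_A = U$.
The shape of $W_A$ and the gradient bounds come from Lemmas \ref{speed} and \ref{extend}.
The remaining statements are Lemmas \ref{eigen} and \ref{first}.
\end{proof}

\section{Uniqueness}

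In this section we compare $W_A$ with its competitors.
The comparison rests on the following consequence of the gradient bounds.

\begin{Lemma}
\label{bathtub}
Every bounded measurable set $X \subset S$ satisfies
\[
	\int_X |\grad U_A|^2 \le \mu(A) \int_F U_A^2 + |X| - A
\]
Equality holds only if $X$ agrees with $W_A$ up to a null set.
\end{Lemma}

\begin{proof}
The function $|\grad U_A|^2 - 1$ is positive on $W_A$ and negative almost everywhere else.
So its integral over $X$ is at most its integral over $W_A$, with equality only in the stated case.
The latter integral is $\mu(A) \int_F U_A^2 - A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Let $W$ be any canal.
Since $U_A$ is odd, its mean over $F$ is zero, so it is a test function for $\nu_1(W)$.
Let $c_A = 1/\int_F U_A^2$.
By Lemma \ref{bathtub},
\begin{equation}
\label{tangent}
	\nu_1(W) \le \mu(A) + c_A \big( |W| - A \big)
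\end{equation}
Two Lipschitz domains which agree up to a null set are equal.
So the inequality is strict unless $W=W_A$.
This proves the first statement.

Taking $W = W_{A'}$ in \eqref{tangent} shows that the graph of $\mu$ lies below a line of positive slope through each of its points.
Thus $\mu$ is concave and strictly increasing.
The test function $x$ gives $\mu(A) \le 3A/2$.
Since $\mu(A) = 1/\Lambda$, Lemma \ref{attain} gives the lower bounds and also $\mu(A) < \pi/2$.
These estimates show that the range of $\mu$ is $(0,\pi/2)$.
\end{proof}

The next lemma removes John's condition for small areas.
It is not needed for the theorem.

\begin{Lemma}
\label{small}
Let $A \le 9/20$.
Then $W_A$ has no vertical walls.
It is the unique maximizer of $\nu_1$ among all bounded connected Lipschitz domains of area $A$ in the half-plane $y<0$ with free surface $F$.
\end{Lemma}

\begin{proof}
We keep the notation of Section 3.
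The eigenfunction $U$ is continuous on $\overline W$, because weak solutions of Robin problems with bounded coefficients on Lipschitz domains are H\"older continuous up to the boundary \cite{N}.
Let $M$ be its maximum there.
Since $g' = -\nu U$,
\[
	0 \le \psi(x,y) \le g(x) \le \nu M (1-|x|)
\]
Suppose that $\ell>0$.
Then on the walls,
\[
	1 \le |\grad \psi| = |\grad U| \le \nu M
\]
By convexity, $h(0) \le A$ and $\ell \le A/2$.
The right half of $B$ has length at most $1+A-\ell$, and $U$ is arclength along it.
Since $U$ increases with $x$, its maximum is attained on the closure of the right half of $B$ or of the right wall.
Therefore
\[
	M \le 1 + A - \ell + \ell \nu M
\]
We have $\ell \nu \le \frac34 A^2 < 1$ and $M \ge 1/\nu$.
It follows that
\[
	1 \le \nu(1+A) \le \tfrac32 A (1+A)
\]
This is false for $A \le 9/20$, so $\ell=0$.

Now the nearest point map $\Pi$ sends every point of the lower half-plane outside $W$ to the closure of $B$.
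The formula $U = U \circ \Pi$ extends $U$ to the half-plane, with $|\grad U|<1$ almost everywhere outside $W$.
The proofs of Lemma \ref{bathtub} and of \eqref{tangent} then apply without the restriction to $S$.
\end{proof}

\section{Higher Eigenvalues}

In this section we establish Lemma \ref{higher}.
Fix $k \ge 1$ and a canal $W$ of area $A$.
Define weights
\[
	w_0 = w_k = \tfrac12, \qquad w_1 = \ldots = w_{k-1} = 1
\]
Divide $F$ into consecutive intervals $I_0, \ldots, I_k$, where $I_j$ has length $2 w_j a_j>0$.
Then
\begin{equation}
\label{weights}
	\sum_{j=0}^k w_j = k, \qquad \sum_{j=0}^k w_j a_j = 1
\end{equation}
Let $W^j$ be the part of $W$ below $I_j$, and set
\[
	A_j = \frac{|W^j|}{w_j a_j^2}, \qquad \beta_j = \frac{\mu(A_j)}{a_j}
\]
We first construct a test function on each piece.

\begin{Lemma}
\label{cells}
For each $j$, there is a function $v_j$ in $H^1(W)$ which vanishes outside $W^j$, is not zero on $F$, and satisfies
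\[
	\int_W |\grad v_j|^2 \le \beta_j \int_F v_j^2
\]
If equality holds, then $W^j$ is, up to a null set, a half of a copy of $a_j W_{A_j}$ when $j$ is $0$ or $k$, and two such halves with their rims meeting at the midpoint of $I_j$ otherwise.
\end{Lemma}

\begin{proof}
Let $\rho(x)$ be the distance from $x$ to the nearest endpoint of $I_j$ other than $\pm 1$.
It takes values in $[0,a_j]$ on $I_j$.
Define
\[
	v_j(x,y) = U_{A_j} \big( \rho(x)/a_j, \, y/a_j \big)
\]
below $I_j$, and extend by zero.
Since $U_{A_j}$ vanishes on the axis, $v_j$ is in $H^1(W)$.

We form a set $X \subset S$ from $W^j$.
If $j$ is $0$ or $k$, take the two images of $W^j$ under the maps $(x,y) \mapsto (\pm \rho(x), y)/a_j$.
Otherwise, send the left half of $W^j$ by the map with the plus sign, and the right half by the map with the minus sign.
In both cases $|X| = A_j$, and
\[
	\int_W |\grad v_j|^2 = w_j \int_X |\grad U_{A_j}|^2, \qquad \int_F v_j^2 = w_j a_j \int_F U_{A_j}^2
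\]
Both statements now follow from Lemma \ref{bathtub}.
\end{proof}

Next we balance the pieces.

\begin{Lemma}
\label{balance}
The intervals can be chosen so that $\beta_0 = \ldots = \beta_k$.
\end{Lemma}

\begin{proof}
The numbers $t_j = w_j a_j$ are barycentric coordinates on the interior of a simplex, and each $\beta_j$ is continuous there.
Because $W$ is Lipschitz, it fills a fixed fraction of every disc of radius at most one centered on $F$.
So the numbers $A_j$ have a positive lower bound which does not depend on the intervals.
Hence $1/\beta_j \le C t_j$.
It follows that $1/\beta_j$ extends continuously to the closed simplex, and vanishes exactly where $t_j=0$.
The map
\[
	t \mapsto \Big( \sum_{i=0}^k \beta_i^{-1} \Big)^{-1} \big( \beta_0^{-1}, \ldots, \beta_k^{-1} \big)
\]
sends each face of the simplex into itself.
Such a map is onto, since its restriction to the boundary is homotopic to the identity.
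A preimage of the barycenter gives the required intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{higher}]
Choose the intervals as in Lemma \ref{balance}, and let $\beta$ be the common value.
The $k+1$ functions $v_j$ are supported in disjoint pieces, so $\nu_k(W) \le \beta$.
Define
\[
	m(a) = a^2 \mu^{-1}(\beta a), \qquad 0 < a < \frac{\pi}{2\beta}
\]
By Lemma \ref{unique}, $\mu^{-1}$ is positive, increasing and convex.
So $m$ is strictly convex.
We have $|W^j| = w_j m(a_j)$.
By \eqref{weights} and Jensen's inequality,
\[
	A = \sum_{j=0}^k w_j m(a_j) \ge k \, m(1/k) = k^{-1} \mu^{-1}(\beta/k)
\]
Therefore $\nu_k(W) \le \beta \le k \mu(kA)$.

Suppose that equality holds.
Then $a_j = 1/k$ and $A_j = kA$ for every $j$.
Some non-trivial combination $v$ of the functions $v_j$ is orthogonal on $F$ to the eigenfunctions for $\nu_0, \ldots, \nu_{k-1}$.
Its Rayleigh quotient is at most $\beta = \nu_k(W)$, so $v$ is an eigenfunction.
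In particular $v$ is harmonic in the connected set $W$, and none of its coefficients can vanish.
Thus equality holds in Lemma \ref{cells} for every $j$.
The resulting halves fit together into $k$ copies of $k^{-1} W_{kA}$.

Finally, we show that the bound is sharp.
Let $A'<A$, and place $k$ copies of $k^{-1} W_{kA'}$ side by side under $F$.
Their total area is $A'$, and their depth extends to a continuous function on $[-1,1]$.
Choose a polynomial which is larger than this function and has integral $A$.
It is the depth of a canal $W$ in $\cW_A$ which contains all the copies.
Every subspace of $H^1(W)$ of dimension $k+1$ contains a function $v \ne 0$ with mean zero on the free surface of each copy.
For this function,
\[
	\int_W |\grad v|^2 \ge k \mu(kA') \int_F v^2
\]
Hence $\nu_k(W) \ge k \mu(kA')$.
Since $\mu$ is continuous, the right side tends to $k\mu(kA)$ as $A'$ tends to $A$.
\end{proof}

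\end{document}
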